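\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of a tree covering theorem]{Covering $3$-edge-coloured
random graphs with monochromatic trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05C80 (primary); 05C70 (secondary)}
\keywords{Monochromatic trees, random graphs, matrix rank}

\begin{abstract}
Kohayakawa, Mendon\c{c}a, Mota and Sch\"ulke proved that for
$p\gg(\ln n/n)^{1/6}$, with high probability, three monochromatic trees cover
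the vertices of $G(n,p)$ however its edges are $3$-coloured. We give a short
proof, with no case analysis, based on a matrix of rank at most~$8$. A variation
of the last step reaches the optimal exponent $1/4$ of Brada\v{c} and Buci\'c,
and shows that $r$ trees suffice for $r$ colours when
$p\gg(\ln n/n)^{1/2^{r-1}}$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{tree cover number} $\tc_r(G)$ of a graph $G$ is the least $k$ for
which every colouring of $E(G)$ with $r$ colours admits monochromatic trees
$T_1,\dots,T_k$ with
\[
  V(T_1)\cup\dots\cup V(T_k)=V(G).
\]
In a complete graph the $r$ monochromatic stars at any vertex form such a cover,
so $\tc_r(K_n)\le r$. For three colours, Erd\H{o}s, Gy\'arf\'as and
Pyber~\cite{EGP} showed that two trees are enough, even if they must be disjoint.

The question for random graphs goes back to Bal and DeBiasio~\cite{BD}, who
conjectured that $r$ trees suffice with high probability (w.h.p.) once
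$p\gg(\ln n/n)^{1/r}$. Kohayakawa, Mota and Schacht~\cite{KMS} confirmed this
for $r=2$. Their paper also contains a construction of Ebsen, Mota and Schnitzer
refuting it for $r\ge3$: in particular, three colours can force four trees when
$p\ll(\ln n/n)^{1/4}$. Buci\'c, Kor\'andi and Sudakov~\cite{BKS} proved that
w.h.p.\ $\tc_r(G(n,p))\le r$ for $p\gg(\ln n/n)^{1/2^r}$. For three colours,
Kohayakawa, Mendon\c{c}a, Mota and Sch\"ulke~\cite{KMMS} improved the exponent
from $1/8$ to $1/6$.

\begin{theorem}[Kohayakawa, Mendon\c{c}a, Mota and Sch\"ulke]\label{thm:main}
Let $p=p(n)\gg(\ln n/n)^{1/6}$. Then w.h.p.
\[
  \tc_3\bigl(G(n,p)\bigr)\le 3.
\]
\end{theorem}

The proof in~\cite{KMMS} is a long case analysis of the ways in which
monochromatic components can meet, and it uses K\H{o}nig's theorem and the result
of~\cite{EGP}. Brada\v{c} and Buci\'c~\cite{BB} later showed that the threshold
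is $(\ln n/n)^{1/4}$. They pass to an auxiliary hypergraph of bounded size,
reduce the question to a refined Helly-type covering problem for partite
hypergraphs, and then solve that problem for three colours.

We give a short proof of Theorem~\ref{thm:main} that uses only Chernoff's
inequality and elementary linear algebra. It shows that the argument for $K_n$
survives in the random graph: the three monochromatic components through one
well-chosen vertex cover everything. As written, the proof needs only
$p\gg(\ln n/n)^{1/5}$. A more careful choice of the vertex gives the following.

\begin{theorem}\label{thm:general}
Fix $r\ge2$ and suppose that $np^{2^{r-1}}\ge 4^{r+4}\ln n$. Then w.h.p.\ every
$r$-edge-colouring of $G(n,p)$ has a vertex whose $r$ monochromatic components
cover all vertices. In particular, w.h.p.\ $\tc_r(G(n,p))\le r$.
\end{theorem}

For $r=3$ this recovers the optimal bound of~\cite{BB}. For $r\ge4$ it improves
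on the exponent $1/2^r$ of~\cite{BKS}, the best we are aware of.

Several ingredients have precedents. The shortcut graph is taken
from~\cite{KMMS} and is a form of the transitive closure used in~\cite{BD}.
Lemma~\ref{lem:clique} is proved by a standard random partition, and it plays the
role of the pairwise intersecting covers of~\cite{BB}. The rank bound $2^r$ is
the tensor product argument behind the set-pair inequalities of
Lov\'asz~\cite{Lovasz} and Alon~\cite{Alon}, which were brought to this problem
in~\cite{BKS}. Scott and Wilmer~\cite{SW} improved a set-pair inequality by
assuming one of the families to be intersecting, and the factor~$2$ gained in
Lemma~\ref{lem:rank} is of the same kind.

Section~\ref{sec:prelim} records the two facts about $G(n,p)$ that we need. The
proof of Theorem~\ref{thm:main} is outlined in Section~\ref{sec:sketch} and given
in Section~\ref{sec:proof}. Section~\ref{sec:general}, which is not needed for
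Theorem~\ref{thm:main}, contains the proof of Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

In an edge-coloured graph, a \emph{component of colour~$i$} is a connected
component of the spanning subgraph formed by the edges of colour~$i$. It may be a
single vertex, so each vertex lies in exactly one component of each colour.
Components of different colours are always regarded as distinct. Every vertex
counts as a common neighbour of the empty set.

We use Chernoff's inequality in the following form
(see~\cite[Theorem~2.1]{JLR}): a binomial random variable with mean $\mu$ is at
most $\mu/2$ with probability at most $e^{-\mu/8}$. The next lemma is standard.

\begin{lemma}\label{lem:gnp}
Let $0<p=p(n)\le1$ and $m=\lceil 3(\ln n)/p\rceil$. Then w.h.p.\ the following
hold in $G(n,p)$.
\begin{enumerate}
\item[(i)] Any two disjoint sets of $m$ vertices are joined by an edge.
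\item[(ii)] Provided $p\gg(\ln n/n)^{1/5}$, every set of at most four vertices
has at least $128m$ common neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) fails with probability at most $n^{2m}e^{-pm^2}\le n^{-m}=o(1)$.
For (ii), the number of common neighbours of a given set of at most four vertices
is binomial with mean $\mu\ge(n-4)p^4\gg(\ln n)/p$. For large $n$ we thus have
$\mu/2\ge128m$ and $e^{-\mu/8}\le n^{-5}$, and a union bound over the $O(n^4)$
sets finishes the proof.
\end{proof}

\section{A sketch of the proof}\label{sec:sketch}

Fix a $3$-edge-colouring of $G=G(n,p)$. We look for a vertex that shares a
monochromatic component with every other vertex. First, giving the components
random signs shows that, after deleting $O((\ln n)/p)$ vertices, we are left with
a set $K$ in which every two vertices share a component.

Next, the pairs that share a component are the zeros of a skew-symmetric matrix
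of rank at most~$8$. Its $K\times K$ block vanishes, so the rows indexed by $K$
form a matrix of rank at most~$4$. Hence there are at most four columns such that
any of these rows that vanishes on them vanishes everywhere. The corresponding
vertices have a common neighbour in $K$, and this is the vertex we want.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{definition}[Shortcut graph]
The \emph{shortcut graph} $F$ of an edge-coloured graph $G$ has vertex set
$V=V(G)$, and two distinct vertices are adjacent in $F$ when some monochromatic
component of $G$ contains both. A vertex is \emph{central} if it is adjacent in
$F$ to all other vertices.
\end{definition}

Note that $G\subseteq F$. If $y$ is central, then spanning trees of the
components through $y$, one of each colour, cover $V$. In view of
Lemma~\ref{lem:gnp}, Theorem~\ref{thm:main} is therefore a consequence of the
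following deterministic statement.

\begin{lemma}\label{lem:main}
Let $m\ge1$ be an integer. Let $G$ be a graph in which any two disjoint sets of
$m$ vertices are joined by an edge, and every set of at most four vertices has at
least $128m$ common neighbours. Then every $3$-edge-colouring of $G$ has a
central vertex.
\end{lemma}

We prove it in two steps. Both are stated for a graph $G$ whose edges are
coloured with $1,\dots,r$, since this costs nothing extra.

\subsection{A large clique in the shortcut graph}

\begin{lemma}\label{lem:clique}
If any two disjoint sets of $m$ vertices are joined by an edge of $G$, then $F$
has a clique $K$ with $|V\setminus K|<2\cdot4^rm$.
\end{lemma}

\begin{proof}
Take a maximal matching $u_1v_1,\dots,u_tv_t$ in the complement of $F$. The
unmatched vertices form a clique $K$ of $F$, so it suffices to show that
$t<4^rm$.

Give each monochromatic component a sign $+$ or $-$, uniformly and independently.
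Let $X$ be the set of vertices all of whose $r$ components are positive, and $Y$
the set of those all of whose $r$ components are negative. These sets are
disjoint, and no edge of $G$ joins them, because the ends of an edge share a
component.

For each $j$, the $2r$ components through $u_j$ and $v_j$ are distinct, so the
event that $u_j\in X$ and $v_j\in Y$ has probability $4^{-r}$. Hence for some
choice of signs at least $t/4^r$ of these events occur, and then
$|X|,|Y|\ge t/4^r$. By the hypothesis, $t/4^r<m$.
\end{proof}

\subsection{A matrix of small rank}

Number the components of each colour, and let $c_i(v)$ be the number of the
component of colour $i$ containing $v$. Define a real $V\times V$ matrix $M$ by
\[
  M(u,v)=\prod_{i=1}^r\bigl(c_i(u)-c_i(v)\bigr).
\]
Then
\begin{equation}\label{eq:zeros}
  M(u,v)=0\quad\text{if and only if}\quad u=v\ \text{ or }\ uv\in E(F).
\end{equation}

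\begin{lemma}\label{lem:rank}
Let $K$ be a clique of $F$, and let $B$ be the submatrix of $M$ with rows $K$ and
columns $V\setminus K$. Then $\rank B\le2^{r-1}$.
\end{lemma}

\begin{proof}
Expanding the product writes $M(u,v)$ as a sum of $2^r$ terms of the form
$f(u)g(v)$, so $\rank M\le2^r$. Since $M(v,u)=(-1)^rM(u,v)$ and $K$ is a clique,
listing the vertices of $K$ first gives
\[
  M=\begin{pmatrix}0&B\\ (-1)^rB^{\mathsf T}&*\end{pmatrix}.
\]
An invertible $k\times k$ submatrix $B'$ of $B$, together with its mirror image,
yields a $2k\times2k$ submatrix of $M$ with determinant $\pm(\det B')^2\ne0$.
Hence $2\rank B\le\rank M\le2^r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:clique} with $r=3$, there is a clique $K$ of $F$ with
$|V\setminus K|<128m$. By Lemma~\ref{lem:rank}, the columns of the corresponding
matrix $B$ are spanned by those indexed by a set $S$ of at most four vertices.
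As $S$ has at least $128m$ common neighbours in $G$, one of them, say $y$, lies
in~$K$. By~\eqref{eq:zeros}, row $y$ of $B$ vanishes in the columns indexed
by~$S$, and therefore in all columns. So $y$ is adjacent in $F$ to every vertex
of $V\setminus K$. Since it belongs to the clique $K$, it is central.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

For smaller $p$, all common neighbours of $S$ might lie outside $K$. We get
around this by leaving one vertex of $S$ free to vary. This calls for the
following expansion property, a version of~\cite[Lemma~2.3]{BKS}.

\begin{lemma}\label{lem:expand}
Fix $d\ge2$ and suppose that $np^d\ge96d\ln n$. Then w.h.p.\ the following holds
in $G(n,p)$. For all disjoint vertex sets $T$ and $A$ with $|T|<d$ and
$1\le|A|\le1/p$, at least $np^d|A|/8$ vertices are adjacent to all of $T$ and to
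some vertex of $A$.
\end{lemma}

\begin{proof}
Fix $T$ and $A$, and let $a=|A|\le1/p\le\sqrt n$. For large $n$ there are at
least $n/2$ vertices outside $T\cup A$. Each has the required adjacencies
independently, with probability $p^{|T|}(1-(1-p)^a)\ge p^da/2$. By Chernoff's
inequality, the statement fails for $T$ and $A$ with probability at most
$\exp(-np^da/32)\le n^{-3da}$. For each $a$ there are at most
$n^{d+a}\le n^{2da}$ choices of $(T,A)$, and $\sum_{a\ge1}n^{-da}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $d=2^{r-1}$ and note that $4^{r+4}\ge96d$. We may assume that $n$ is large
and that $G=G(n,p)$ has the properties in Lemma~\ref{lem:gnp}(i) and
Lemma~\ref{lem:expand}. Fix an $r$-edge-colouring of $G$. Let $K$ be a largest
clique of $F$, and let $Z=V\setminus K$. If $Z$ is empty, every vertex is
central, so assume it is not. Since $m\le4(\ln n)/p$, Lemma~\ref{lem:clique}
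gives
\[
  |Z|<8\cdot4^r(\ln n)/p.
\]

Let $S\subseteq Z$ index a basis of the column space of $B$, so that $|S|\le d$
by Lemma~\ref{lem:rank}. By the maximality of $K$, no column of $B$ is zero, so
each column has a nonzero coordinate in this basis. Hence for some $s\in S$, the
set $Z'$ of those $z\in Z$ whose column has a nonzero $s$-coordinate has size at
least $|Z|/d$. Let $T=S\setminus\{s\}$. Then $Z'$ is disjoint from $T$, and
$T\cup\{z\}$ indexes a basis for every $z\in Z'$.

Choose $A\subseteq Z'$ of size $\min\{|Z'|,\lfloor1/p\rfloor\}$. Then
\[
  |A|\ge\min\Bigl\{\frac{|Z|}{d},\frac1{2p}\Bigr\}
  \ge\frac{|Z|}{4^{r+2}\ln n}.
\]
By Lemma~\ref{lem:expand}, at least $np^d|A|/8\ge2|Z|$ vertices are adjacent in
$G$ to all of $T$ and to some vertex of $A$. One of them, say $y$, lies in $K$.
Row $y$ of $B$ vanishes on a basis of the columns, and so, as before, $y$ is
central.
\end{proof}

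\end{document}
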